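\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\cD{{\mathcal{D}}}
\def\cG{{\mathcal{G}}}
\def\cK{{\mathcal{K}}}
\def\cQ{{\mathcal{Q}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\div{\mathop{\mathrm{div}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\dist{\mathop{\mathrm{dist}}\nolimits}
\def\bb{{\mathbf{b}}}
\def\be{{\mathbf{e}}}
\def\bg{{\mathbf{g}}}
\def\bv{{\mathbf{v}}}
\def\O{{\Omega}}
\def\o{{\omega}}
\def\eps{{\varepsilon}}
\def\g{{\gamma}}
\def\s{{\sigma}}
\def\Hs{{\widetilde{H}^{s}(\Omega)}}
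\def\Hm{{H^{-s}(\Omega)}}
\def\Lip{{\mathrm{Lip}_0(\Omega)}}

\begin{document}

\title{Characterization of Subdifferentials of Convex Functionals in
Negative Sobolev Spaces on Arbitrary Bounded Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subdifferential in $H^{-s}(\O)$ of the crystalline surface energy
$\int_\O(|\nabla f|+\frac{\mu}{p}|\nabla f|^p)dx$ with the Dirichlet
condition is characterized by a pointwise inclusion for every $p>1$, every
$s>0$ and every bounded open set $\O\subset\R^d$. For $s=1$ this was known
when $p\ge 2d/(d+4)$. Below that exponent the known formula carries an
extra integral constraint, which is shown to be redundant. The
characterization extends to measurable convex densities controlled from
both sides by one convex function of $|\nabla f|$ of arbitrary growth,
the total variation included. The two-sided control is sharp. For $s=1$
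the characterization holds for all densities lying between the powers $p$
and $q$, $1<p\le q$, if and only if $p=q$ or $p\ge 2d/(d+4)$.
\end{abstract}

\section{Introduction}

A proper, convex, lower semi-continuous energy on a Hilbert space
generates a unique gradient flow, however singular the energy is
\cite{B}. To recognize the flow as a solution of a differential equation
one has to compute the subdifferential. It is most useful to have a
formula whose conditions concern only the given function and its flux,
since a candidate for the solution can then be checked directly.

The equation we have in mind is
\begin{equation}\label{eq_pde}
\frac{\partial}{\partial t}f=(-\Delta)^s\div\left(|\nabla f|^{-1}\nabla f
+\mu|\nabla f|^{p-2}\nabla f\right),\quad(\mu>0,\ p\in(1,\infty),\ s>0)
\end{equation}
on a bounded open set $\O\subset\R^d$ with the Dirichlet condition. It is
understood as the inclusion $df/dt\in-\partial F(f)$ in $\Hm$, where
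\begin{equation}\label{eq_energy}
F(f)=\int_\O\s_p(\nabla f)dx,\qquad \s_p(\xi):=|\xi|+\frac{\mu}{p}|\xi|^p .
\end{equation}
One expects $\partial F(f)$ to consist of all $-(-\Delta)^s\div\bg$ with
$\bg\in\partial\s_p(\nabla f)$ almost everywhere.

For $s=1$ the equation \eqref{eq_pde} is Spohn's model \cite{S} for the
relaxation of a crystal surface. Kashima \cite{K1}, adapting the duality
method of Attouch and Damlamian \cite{AD}, computed the subdifferential
for $d\le4$. In \cite{K2} he obtained the expected formula on the torus
in all dimensions. For the Dirichlet problem his formula
\cite[Theorem 1.5]{K2} requires in addition that
\begin{equation}\label{eq_additional}
\<h,\div\bg\>+\int_\O\nabla h\cdot\bg\,dx=0,\quad
\forall h\in W_0^{1,p}(\O)\cap H^{-1}(\O),
\end{equation}
and he removed this constraint for $p\ge 2d/(d+4)$ by the Sobolev
embedding \cite[Corollary 1.6]{K2}. Other work has concentrated on the
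total variation, $\mu=0$. With $s=1$ it was treated by Giga and Kohn
\cite{GK} on the torus, by Giga, Kuroda and Matsuoka \cite{GKM} under the
Dirichlet condition, and by Giga, Kuroda and {\L}asica \cite{GKL1} on
$\R^d$. Giga, Muszkieta and Rybka \cite{GMR} treated fractional orders on
the torus. See \cite{GKL2} for a survey. As far as we know, it has not
been decided whether \eqref{eq_additional} is a real restriction when
$p<2d/(d+4)$.

We prove that it is not. The expected formula holds for all $p$, $d$ and
$s$, with no assumption on $\partial\O$. The proof covers densities which
depend measurably on $x$ and grow at any rate from linear upward, as long
as their upper and lower bounds match. We also show that the formula
fails for general convex densities. If the two bounds are different
powers, however close, then Kashima's exponent $2d/(d+4)$ is the exact
threshold for $s=1$.

The two terms of \eqref{eq_additional} are defined through different
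approximations by test functions. On the torus one mollifier serves both,
but it does not respect the Dirichlet condition, and on a general open
set there is no Hardy inequality with which to cut off near the boundary.
We construct instead one cut-off function which is admissible for both
$h$ and $\div\bg$ and makes their product integrable. The question
whether a duality pairing is an integral goes back to Brezis and Browder
\cite{BB}, and truncation by multiplication in a single Sobolev space is
due to Hedberg (see \cite[Chapter 3]{AH}). To handle two spaces at once
we run a Calder\'on--Zygmund stopping argument on the sum of the two
energies, and estimate products by a paraproduct decomposition \cite{Bo}.
The convex duality which follows is in the spirit of \cite{AD}, \cite{K2}.

The remainder of this section contains the definitions and the results.
The characterization is proved in Section \ref{sec_proofs} and its
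sharpness in Section \ref{sec_example}.

\subsection{Function spaces with a Dirichlet boundary condition}

Let $d\in\N$, $s>0$, and let $\O\subset\R^d$ be non-empty, open and
bounded. Functions on $\O$ are extended by zero. Let $\Hs$ be the closure
of $C_0^\infty(\O)$ in $H^s(\R^d)$. We give it the inner product
$\<(-\Delta)^{s/2}v,(-\Delta)^{s/2}w\>_{L^2(\R^d)}$, whose norm is
equivalent to the norm $\|\cdot\|_{H^s}$ of $H^s(\R^d)$. Let $\Hm$ be its
dual, $\<\cdot,\cdot\>$ the duality pairing, and $A_s:\Hs\to\Hm$ the
Riesz isometry. Then $\Hm$ is a Hilbert space with
$$\<u,f\>_{\Hm}:=\<f,A_s^{-1}u\>.$$
For $s=1$ we recover $H_0^1(\O)$, $H^{-1}(\O)$ and the Dirichlet
Laplacian $A_1=-\Delta_{\mathrm D}$.

Intersections are taken in $\cD'(\O)$. Thus $f\in L^1(\O)$ belongs to
$\Hm$ if $\phi\mapsto\int_\O f\phi\,dx$ extends continuously from
$C_0^\infty(\O)$ to $\Hs$, and $W_0^{1,p}(\O)\cap H^{-1}(\O)$ is the
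space $X_{\mathrm D}$ of \cite{K2}. Divergences are also taken in
$\cD'(\O)$. We write $\Lip$ for the Lipschitz functions with compact
support in $\O$, and $T_kf:=\max\{-k,\min\{f,k\}\}$ for $k>0$.

By a \emph{density} we mean a function $\s:\O\times\R^d\to[0,\infty)$
which is measurable in $x$, convex in $\xi$, and satisfies $\s(x,0)=0$.
Our growth condition is
\begin{equation}\label{eq_growth}
\Phi(|\xi|)-a(x)\le\s(x,\xi)\le\Phi(L|\xi|)+a(x),\quad
\text{a.e. }x\in\O,\ \forall\xi\in\R^d,
\end{equation}
where $0\le a\in L^1(\O)$, $L\ge1$, and $\Phi:[0,\infty)\to[0,\infty)$ is
convex and vanishes exactly at $0$. No doubling condition is imposed. The
Dirichlet condition is built into the energy by relaxation. For
$\phi\in\Lip$ and $h\in L^1(\O)$ set
\begin{align*}
I(\phi)&:=\int_\O\s(x,\nabla\phi)dx,\\
E(h)&:=\inf\left\{\liminf_{n\to\infty}I(\phi_n)\ \Big|\
\phi_n\in C_0^\infty(\O),\ \phi_n\to h\text{ in }L^1(\O)\right\}.
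\end{align*}
The functional $E$ is convex and lower semi-continuous in $L^1(\O)$. By a
diagonal argument there is a sequence $\phi_n\in C_0^\infty(\O)$
converging to $h$ in $L^1(\O)$ and a.e. with $I(\phi_n)\to E(h)$. We call
it a recovery sequence. By mollification and the upper bound in
\eqref{eq_growth}, $E$ does not change if $C_0^\infty(\O)$ is replaced by
$\Lip$. We define $F:\Hm\to[0,\infty]$ by
$$
F(f):=\begin{cases}E(f)&\text{if }f\in L^1(\O),\\
\infty&\text{otherwise.}\end{cases}
$$

Let $E_\Phi$ denote the functional $E$ for the density $\Phi(|\xi|)$, and
put
$$X_\Phi:=\{h\in L^1(\O)\ |\ E_\Phi(\eps h)<\infty\text{ for some }\eps>0\}.$$
By \eqref{eq_growth}, $F(f)<\infty$ implies $f\in X_\Phi$. If
$\Phi(t)=ct^p$ with $p>1$, then $X_\Phi=W_0^{1,p}(\O)$ by reflexivity.

\begin{lemma}\label{lem_lsc}
Under \eqref{eq_growth} the functional $F$ is convex and lower
semi-continuous, and $F(0)=0$.
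\end{lemma}
\begin{proof}
Only the semi-continuity needs an argument. Since
$\Phi(t)\ge\Phi(1)(t-1)$, Rellich's theorem for $W_0^{1,1}(\O)$ shows
that $\{E\le\lambda\}$ is compact in $L^1(\O)$. If $f_n\to f$ in $\Hm$ and
$F(f_n)\le\lambda$, a subsequence converges in $L^1(\O)$ to an element of
this set, which equals $f$ as a distribution.
\end{proof}

\subsection{Subdifferentials}

We write $\partial\s(x,\cdot)$ for the subdifferential of $\s(x,\cdot)$,
and set
$$\partial F(f):=\{u\in\Hm\ |\ F(f)+\<u,h\>_{\Hm}\le F(f+h),\ \forall h\in\Hm\}.$$
This set is empty if $F(f)=\infty$. With
$\s^\#(x,\eta):=\sup_\xi\{\eta\cdot\xi-\s(x,\xi)\}\ge0$ we define
\begin{align*}
J(\bg)&:=\int_\O\s^\#(x,\bg)dx,\\
Y&:=\{\bg\in L^1(\O;\R^d)\ |\ J(\bg)<\infty,\ \div\bg\in\Hs\}.
\end{align*}
We first state the result for the crystalline energy.

\begin{theorem}\label{thm_crystal}
Let $\s=\s_p$ with any $p\in(1,\infty)$ and $\mu>0$. Then $F$ is given by
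\eqref{eq_energy} on $W_0^{1,p}(\O)\cap\Hm$ and is $\infty$ elsewhere.
For every $f\in W_0^{1,p}(\O)\cap\Hm$
$$
\partial F(f)=\left\{-A_s\div\bg\ \left|\begin{array}{l}
\bg\in L^{p/(p-1)}(\O;\R^d),\ \div\bg\in\Hs,\\
\bg(x)\in\partial\s_p(\nabla f(x))\text{ a.e. }x\in\O
\end{array}\right.\right\}.
$$
\end{theorem}

It follows from the next two theorems.

\begin{theorem}\label{thm_general}
Let $\s$ be a density satisfying \eqref{eq_growth}. If $F(f)<\infty$,
\begin{equation}\label{eq_formula}
\partial F(f)=\left\{-A_s\div\bg\ \left|\begin{array}{l}\bg\in Y,\\
\displaystyle F(f)+J(\bg)=-\lim_{k\to\infty}\int_\O T_kf\,\div\bg\,dx
\end{array}\right.\right\}.
\end{equation}
The limit exists for every $\bg\in Y$ and equals $\<f,\div\bg\>$.
Moreover, there are $\phi_n\in C_0^\infty(\O)$ such that $\phi_n\to f$ in
$\Hm$ and $I(\phi_n)\to F(f)$.
\end{theorem}

\begin{theorem}\label{thm_pointwise}
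Assume in addition that $\Phi(t)/t^p$ is non-decreasing for some $p>1$.
Then $X_\Phi\subset W_0^{1,p}(\O)$. For every $f\in X_\Phi\cap\Hm$ we
have $F(f)=\int_\O\s(x,\nabla f)dx$,
\begin{equation}\label{eq_parts}
\<f,\div\bg\>+\int_\O\nabla f\cdot\bg\,dx=0,\quad\forall\bg\in Y,
\end{equation}
and
$$\partial F(f)=\{-A_s\div\bg\ |\ \bg\in Y,\
\bg(x)\in\partial\s(x,\nabla f(x))\text{ a.e. }x\in\O\}.$$
\end{theorem}

The redundancy of \eqref{eq_additional} can be expressed as a density
property, which also holds at $p=1$.

\begin{corollary}\label{cor_density}
For every $p\in[1,\infty)$ the set $C_0^\infty(\O)$ is dense in
$W_0^{1,p}(\O)\cap\Hm$ with respect to the sum of the two norms.
\end{corollary}

The last result determines when the two sides of \eqref{eq_growth} may be
different powers.

\begin{theorem}\label{thm_sharp}
Let $s=1$ and $1<p\le q<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
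\item The formula \eqref{eq_formula} holds on $\{F<\infty\}$ for every
density satisfying
\begin{equation}\label{eq_pq}
c|\xi|^p-a(x)\le\s(x,\xi)\le C|\xi|^q+a(x)
\end{equation}
with some $c,C>0$ and $a\in L^1(\O)$.
\item $p=q$ or $p\ge 2d/(d+4)$.
\end{enumerate}
If (ii) fails, then \eqref{eq_formula} fails at $f=0$ for
$\s(x,\xi)=\s_p(\xi)+|\bb(x)\cdot\xi|$ with a suitable
$\bb\in L^{q/(q-1)}(\O;\R^d)$.
\end{theorem}

\begin{remark}
For the total variation, $\s=|\xi|$, Theorem \ref{thm_general} says that
$\partial F(f)$ consists of all $-A_s\div\bg$ with $|\bg|\le1$,
$\div\bg\in\Hs$ and $-\<f,\div\bg\>=F(f)$. This is a characterization of
the type found in \cite{GKM}, \cite{GMR}, \cite{GKL1}, here for the
Dirichlet problem of any order on any bounded open set. Theorem
\ref{thm_pointwise} includes all densities of $p$-growth, and also
$|\xi|+e^{|\xi|^2}-1$.
\end{remark}

\begin{remark}
Our counterexample concerns $s=1$ and depends on $x$. We do not decide
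whether \eqref{eq_formula} can fail for an $x$-independent density which
is too anisotropic to satisfy \eqref{eq_growth}.
\end{remark}

\section{Proof of the characterization}\label{sec_proofs}

We assume \eqref{eq_growth} in this section. The function $\Phi$ is
continuous, strictly increasing and unbounded, and
$\Phi(\tau t)\le\tau\Phi(t)$ for $0\le\tau\le1$. If $J(\bg)<\infty$, set
$a_\bg:=a+\s^\#(\cdot,\bg)\in L^1(\O)$. Taking $\xi$ parallel to $\bg(x)$
and of length $ct/L$ in the definition of $\s^\#$, we obtain
\begin{equation}\label{eq_young}
t|\bg(x)|\le\frac{L}{c}\left(\Phi(ct)+a_\bg(x)\right),\quad
\text{a.e. }x\in\O,\ \forall t\ge0,\ \forall c>0.
\end{equation}
For $\bg\in Y$ mollification gives
\begin{equation}\label{eq_lip}
-\int_\O\phi\,\div\bg\,dx=\int_\O\nabla\phi\cdot\bg\,dx,\quad\forall\phi\in\Lip.
\end{equation}
We use the Fenchel--Moreau theorem in the following form
\cite[Chapter I]{ET}. On a Hausdorff locally convex space, the
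biconjugate of a non-negative convex functional which is not identically
$\infty$ is its lower semi-continuous envelope.

Cubes have sides parallel to the axes, and $(v)_Q$ is the mean of $v$
over $Q$. In this section $c,C,c_i,C_i$ denote positive constants
depending only on $d$ and $s$.

\subsection{A common cut-off function}

We begin by localizing the two energies.

\begin{lemma}\label{lem_local_Phi}
Let $E_\Phi(u)<\infty$.
\begin{enumerate}[(1)]
\item $E_\Phi(u-T_lu)\to0$ as $l\to\infty$.
\item There is a Borel measure $\fm$ on $\R^d$ of total mass $E_\Phi(u)$
such that for every cube $Q$ of side $\ell$
$$\int_Q\Phi\left(c_0\ell^{-1}|u-(u)_Q|\right)dx\le\fm(\overline Q).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{\phi_n\}$ be a recovery sequence for $E_\Phi(u)$. Almost everywhere
$$\Phi(|\nabla\phi_n|)=\Phi(|\nabla T_l\phi_n|)+\Phi(|\nabla(\phi_n-T_l\phi_n)|).$$
Hence $E_\Phi(T_lu)+E_\Phi(u-T_lu)\le E_\Phi(u)$. Lower semi-continuity
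gives $\liminf_{l}E_\Phi(T_lu)\ge E_\Phi(u)$, and (1) follows.

Along a subsequence the measures $\Phi(|\nabla\phi_n|)dx$ converge weakly
on $\overline\O$ to a measure $\fm$ of mass $E_\Phi(u)$. By
\cite[Lemma 7.16]{GT},
$$|\phi_n(x)-(\phi_n)_Q|\le C\int_Q|x-y|^{1-d}|\nabla\phi_n(y)|dy,\quad x\in Q.$$
For small $c_0$ the kernel $c_0C\ell^{-1}|x-y|^{1-d}$ has integral at
most $1$ over $Q$ in each variable. Jensen's inequality, $\Phi(0)=0$ and
Fubini's theorem give
$$\int_Q\Phi\left(c_0\ell^{-1}|\phi_n-(\phi_n)_Q|\right)dx\le\int_Q\Phi(|\nabla\phi_n|)dx.$$
Fatou's lemma yields (2).
\end{proof}

Fix an integer $m>s$ and a real, even $\chi\in C_0^\infty(\R^d)$ with
$\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. For
$k\ge0$ let $S_k$ be the Fourier multiplier with symbol
$\chi(2^{-k}\xi)$, and let $S_{-1}:=0$. For $w\in H^s(\R^d)$ put
$w_k:=S_kw-S_{k-1}w$ and
$$\cG w(x):=\Bigg(\sum_{k\ge0}\sum_{|\alpha|\le m+d}
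4^{k(s-|\alpha|)}|\partial^\alpha w_k(x)|^2\Bigg)^{1/2}.$$
Note that $\cG(v+w)\le\cG v+\cG w$ pointwise.

\begin{lemma}\label{lem_local_H}
\begin{enumerate}[(1)]
\item $\|\cG w\|_{L^2}\le C\|w\|_{H^s}$.
\item For every cube $Q$ of side $2^{-k}$ and $|\alpha|\le m$
$$\sup_Q|\partial^\alpha w_k|\le C2^{k(|\alpha|-s)}\big((\cG w)^2\big)_Q^{1/2}.$$
\item For finitely many functions $v_k\in H^m(\R^d)$, $k\ge0$,
$$\Big\|\sum_kv_k\Big\|_{H^s}^2\le C\sum_k\sum_{|\alpha|\le m}
4^{k(s-|\alpha|)}\|\partial^\alpha v_k\|_{L^2}^2.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Plancherel's theorem gives (1). The embedding $H^d\subset L^\infty$ on
the unit cube, rescaled and applied to $\partial^\alpha w_k$, gives (2).
For (3) set $\o_k(\xi):=4^{ks}(1+4^{-k}|\xi|^2)^m$. Splitting the sum at
$2^k=|\xi|$ and using $0<s<m$, we find
$\sum_{k\ge0}\o_k(\xi)^{-1}\le C(1+|\xi|^2)^{-s}$. By the Cauchy--Schwarz
inequality
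$(1+|\xi|^2)^s|\sum_k\widehat{v_k}|^2\le C\sum_k\o_k|\widehat{v_k}|^2$,
and we integrate in $\xi$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem_cutoff}
Let $E_\Phi(u)<\infty$, $G\in L^2(\R^d)$, $\eps>0$, and set
$M:=E_\Phi(u)+\|G\|_{L^2}^2$. There are smooth functions
$1\ge\theta_1\ge\theta_2\ge\cdots\ge0$ on $\R^d$, with pointwise limit
$\theta$, having the following properties.
\begin{enumerate}[(i)]
\item $|\{\theta\ne1\}|\le\eps$.
\item $\int_\O\Phi(c|u||\nabla\theta_N|)dx\le CM$ for all $N$, where $c\le1$.
\item $\|(1-\theta_N)w\|_{H^s}^2\le CM$ for all $N$ and all
$w\in H^s(\R^d)$ with $\cG w\le G$.
\item There is a number $B<\infty$ such that
$\int_\O\theta|u||w|dx\le B\|w\|_{H^s}$ for all $w\in H^s(\R^d)$.
\end{enumerate}
The number $B$ may depend on all the data, while $c$ and $C$ depend only
on $d$ and $s$.
\end{lemma}
\begin{proof}
Fix $\g=\g(s)$ with
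\begin{equation}\label{eq_gamma}
\max\{1,2s\}<\g<2s+1.
\end{equation}
Take $\lambda>\|u\|_{L^1}$ with $\Phi(\lambda)\ge M$, and put
$\Lambda_k:=\Phi(\lambda2^{\g k})$. By convexity
\begin{equation}\label{eq_Lambda}
\Lambda_j\le2^{-\g(k-j)}\Lambda_k,\quad 0\le j\le k.
\end{equation}
Let $\fm$ be as in Lemma \ref{lem_local_Phi}. The measure
$\nu:=\fm+G^2dx$ has mass $M$. It charges at most countably many
hyperplanes $\{x_i=\text{const}\}$, so we can translate the dyadic grid
to make $\nu(\partial Q)=0$ for every dyadic cube $Q$. For $k\ge0$ let
$\cQ_k$ be the family of half-open dyadic cubes of side $2^{-k}$. Larger
cubes are not used.

Call $Q\in\cQ_k$ \emph{heavy} if $\nu(Q)>\Lambda_k|Q|$, and \emph{good}
if neither $Q$ nor any of its ancestors is heavy. Every cube of $\cQ_0$
is good. For $k\ge1$ let $B_k$ be the union of the heavy cubes of $\cQ_k$
with a good parent. The sets $B_k$ are disjoint, so
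$\sum_k\Lambda_k|B_k|\le M$. A cube of $\cQ_k$ which is not good lies in
some $B_j$ with $j\le k$.

By mollifying the indicator of the $2^{-k-1}$-neighborhood of $B_k$ we
obtain a smooth $\eta_k:\R^d\to[0,1]$ which equals $1$ near
$\overline{B_k}$, is supported in the $2^{-k}$-neighborhood of $B_k$, and
satisfies $|\partial^\alpha\eta_k|\le C2^{k|\alpha|}$ for
$|\alpha|\le m$. Define
$$\theta_0:=1,\qquad\theta_N:=\prod_{k=1}^N(1-\eta_k),\qquad
\zeta_k:=\theta_{k-1}-\theta_k=\theta_{k-1}\eta_k.$$
In the Leibniz expansion of $\partial^\alpha\theta_N$, the term in which
the derivatives fall on the factors $k_1,\dots,k_{|\alpha|}$ is at most
$C2^{k_1+\cdots+k_{|\alpha|}}$, because the other factors lie in $[0,1]$.
Summing geometric series, we get
\begin{equation}\label{eq_derivatives}
|\partial^\alpha\theta_k|+|\partial^\alpha\zeta_k|\le C2^{k|\alpha|},\quad|\alpha|\le m.
\end{equation}
Let $P_k$ be the union of the good cubes of $\cQ_{k-1}$ which meet
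$\supp\eta_k$. The function $\theta_{k-1}$ vanishes near every cube of
$\cQ_{k-1}$ which is not good, and $|P_k|\le C|B_k|$. Therefore
\begin{equation}\label{eq_packing}
\supp\zeta_k\subset P_k,\qquad\sum_{k\ge1}\Lambda_k|P_k|\le CM.
\end{equation}
In particular $|\{\theta\ne1\}|\le CM/\Phi(\lambda)$, which gives (i) if
$\lambda$ is large.

To prove (ii), let $Q\in\cQ_k$ be good and let
$Q=Q_k\subset\cdots\subset Q_0$, $Q_j\in\cQ_j$, be its ancestors. By
Lemma \ref{lem_local_Phi},
\begin{equation}\label{eq_oscillation}
\Big(\Phi\big(c_02^j|u-(u)_{Q_j}|\big)\Big)_{Q_j}\le\Lambda_j,\quad0\le j\le k.
\end{equation}
Jensen's inequality gives
$(|u-(u)_{Q_j}|)_{Q_j}\le c_0^{-1}\lambda2^{(\g-1)j}$. For $j<k$ the
difference $|(u)_{Q_{j+1}}-(u)_{Q_j}|$ is at most $2^d$ times this
quantity, and $|(u)_{Q_0}|\le\lambda$. Since $\g>1$, summation yields
\begin{equation}\label{eq_morrey}
(|u|)_Q\le C_0\lambda2^{(\g-1)k}.
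\end{equation}
Put $c_1:=\frac12\min\{c_0,C_0^{-1}\}$. By convexity,
\eqref{eq_oscillation} and \eqref{eq_morrey},
\begin{equation}\label{eq_good}
\big(\Phi(c_12^k|u|)\big)_Q\le\frac12\Lambda_k
+\frac12\Phi\big(C_0^{-1}2^k|(u)_Q|\big)\le\Lambda_k.
\end{equation}
From $1-\theta_N=\sum_{k\le N}\zeta_k$, \eqref{eq_derivatives} and
\eqref{eq_packing} we have
$$|\nabla\theta_N|\le C\sum_{k=1}^N2^k1_{P_k}\le C_1\max_{1\le k\le N}2^{k-1}1_{P_k}.$$
Take $c:=\min\{1,c_1/C_1\}$. Applying \eqref{eq_good} to the cubes which
make up $P_k$, we obtain
$$\int_\O\Phi(c|u||\nabla\theta_N|)dx\le\sum_{k=1}^N\int_{P_k}\Phi(c_12^{k-1}|u|)dx
\le\sum_{k=1}^N\Lambda_{k-1}|P_k|\le CM.$$

To prove (iii), let $\cG w\le G$. A point of $P_k$ lies in a good cube of
$\cQ_j$ for every $j<k$, and the mean of $G^2$ over that cube is at most
$\Lambda_j$. By Lemma \ref{lem_local_H} (2), \eqref{eq_Lambda} and
$\g>2s$, we have for $|\alpha|\le m$
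\begin{equation}\label{eq_low}
|\partial^\alpha S_{k-1}w|\le C\sum_{j=0}^{k-1}2^{j(|\alpha|-s)}\Lambda_j^{1/2}
\le C2^{k(|\alpha|-s)}\Lambda_k^{1/2}\quad\text{on }P_k.
\end{equation}
For $n\ge N$ summation by parts gives
$$(1-\theta_N)S_nw=\sum_{k=1}^n\big(1-\theta_{\min\{k,N\}}\big)w_k
+\sum_{k=1}^N\zeta_kS_{k-1}w.$$
We apply Lemma \ref{lem_local_H} (3) to each sum. By
\eqref{eq_derivatives}, \eqref{eq_low} and \eqref{eq_packing},
$$\|(1-\theta_N)S_nw\|_{H^s}^2\le C\|\cG w\|_{L^2}^2+C\sum_{k}\Lambda_k|P_k|\le CM.$$
Since $S_nw\to w$ in $L^2(\R^d)$, (iii) follows.

Finally, $\theta$ vanishes on cubes which are not good. So
\eqref{eq_morrey} shows that
$\int_Q\theta|u|dx\le C_0\lambda2^{(\g-1)k}|Q|$ for \emph{every}
$Q\in\cQ_k$. For any $w\in H^s(\R^d)$ Lemma \ref{lem_local_H} then gives
$$\int_\O\theta|u|w_k^2dx\le C_0\lambda2^{(\g-1)k}\sum_{Q\in\cQ_k}|Q|\sup_Qw_k^2
\le C\lambda2^{(\g-1-2s)k}\|w\|_{H^s}^2.$$
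Because $|w|\le\sum_k|w_k|$ a.e., $\|u\|_{L^1}\le\lambda$ and $\g<2s+1$,
the Cauchy--Schwarz inequality proves (iv) with $B=C\lambda$.
\end{proof}

\subsection{Agreement of the two dualities}

\begin{lemma}\label{lem_pairing}
Let $h\in X_\Phi\cap\Hm$, $\bg\in Y$ and $w:=-\div\bg$. Then
\begin{equation}\label{eq_pairing}
\<h,w\>=\lim_{k\to\infty}\int_\O T_kh\cdot w\,dx.
\end{equation}
\end{lemma}
\begin{proof}
After multiplying $h$ by a positive constant we may assume
$E_\Phi(h)<\infty$. Fix $l,\delta>0$ and put $u:=h-T_lh$. It belongs to
$\Hm$, because $T_lh$ is bounded. Choose $\psi_n\in C_0^\infty(\O)$
converging to $w$ in $\Hs$ with
$\sum_n\|\psi_{n+1}-\psi_n\|_{H^s}<\infty$. The function
$$G_0:=\cG\psi_1+\sum_{n\ge1}\cG(\psi_{n+1}-\psi_n)$$
belongs to $L^2(\R^d)$ and dominates every $\cG\psi_n$. For $\eps>0$
apply Lemma \ref{lem_cutoff} to $u$ and $G:=\delta G_0$. The number
$$M=E_\Phi(u)+\delta^2\|G_0\|_{L^2}^2$$
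does not depend on $\eps$. By (iv), $\theta uw\in L^1(\O)$. We compare
its integral with $\<u,w\>$ and with $\int_\O T_ku\cdot w\,dx$.

By (iii) applied to $\delta\psi_n$, the functions
$\theta_N\psi_n\in C_0^\infty(\O)$ are bounded in $\Hs$ uniformly in $N$,
$n$ and $\eps$. A bounded sequence in $\Hs$ which converges in $L^2$
converges weakly in $\Hs$. In the identity
$\<u,\theta_N\psi_n\>=\int_\O u\theta_N\psi_ndx$ we let $N\to\infty$,
using dominated convergence on the right, and then $n\to\infty$, using
(iv). It follows that $\theta w$ is bounded in $\Hs$ uniformly in $\eps$,
and that $\<u,\theta w\>=\int_\O\theta uw\,dx$. By (i), $\theta w\to w$
in $L^2$ as $\eps\searrow0$. Hence
\begin{equation}\label{eq_first}
\lim_{\eps\searrow0}\int_\O\theta uw\,dx=\<u,w\>.
\end{equation}

Next let $\{\phi_n\}$ be a recovery sequence for $E_\Phi(u)$, and let
$U:=\O\cap\{\theta\ne1\}$. On $\O\setminus U$ we have $\theta_N=1$ and
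$\nabla\theta_N=0$. By \eqref{eq_lip}, \eqref{eq_young} and $c\le1$,
\begin{align*}
&\left|\int_\O(1-\theta_N)T_k\phi_n\cdot w\,dx\right|
\le\int_U|\bg|\big(|\nabla\phi_n|+|T_k\phi_n||\nabla\theta_N|\big)dx\\
&\qquad\le\frac Lc\left(\int_\O\Phi(|\nabla\phi_n|)dx
+\int_\O\Phi(c|T_k\phi_n||\nabla\theta_N|)dx+2\int_Ua_\bg dx\right).
\end{align*}
Let $n\to\infty$. By bounded convergence and (ii), the limit of the
middle integral is at most $CM$. Letting $N\to\infty$ afterwards, we get
$$\left|\int_\O T_ku\cdot w\,dx-\int_\O\theta\,T_ku\cdot w\,dx\right|
\le CL\left(M+\int_Ua_\bg dx\right).$$
Since $\theta uw\in L^1(\O)$, the second integral on the left tends to
$\int_\O\theta uw\,dx$ as $k\to\infty$. We then let $\eps\searrow0$. By
(i) and \eqref{eq_first},
\begin{equation}\label{eq_defect}
\limsup_{k\to\infty}\left|\int_\O T_ku\cdot w\,dx-\<u,w\>\right|
\le CL\left(E_\Phi(h-T_lh)+\delta^2\|G_0\|_{L^2}^2\right).
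\end{equation}
Now $T_ku=T_{k+l}h-T_lh$ and $\<T_lh,w\>=\int_\O T_lh\cdot w\,dx$. So the
left side of \eqref{eq_defect} is unchanged when $u$ is replaced by $h$.
By Lemma \ref{lem_local_Phi} (1) the right side tends to $0$ as
$\delta\searrow0$ and $l\to\infty$.
\end{proof}

\subsection{Proof for the Dirichlet problem}

It remains to compute the conjugate functional of $F$. For
$w\in\cD'(\O)$ let
$$K(w):=\inf\{J(\bg)\ |\ \bg\in L^1(\O;\R^d),\ -\div\bg=w\},$$
with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem_K}
The infimum is attained if it is finite, and
$$K(w)=\sup_{\phi\in C_0^\infty(\O)}\{\<w,\phi\>-I(\phi)\}.$$
\end{lemma}
\begin{proof}
The functional $J$ is convex, and it is lower semi-continuous in
$L^1(\O;\R^d)$ by Fatou's lemma. By \eqref{eq_young}, for measurable
$S\subset\O$ and $t>0$,
$$\int_S|\bg|dx\le\frac Lt\big(|S|\Phi(t)+\|a\|_{L^1}+J(\bg)\big).$$
Hence $\{J\le\lambda\}$ is weakly compact by the Dunford--Pettis theorem.
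Give $\cD'(\O)$ the weak topology, for which its dual is
$C_0^\infty(\O)$. The map $\bg\mapsto-\div\bg$ is weakly continuous. So
the infimum is attained, and $\{K\le\lambda\}$ is compact, being the
image of $\{J\le\lambda\}$. Thus $K$ is non-negative, convex and lower
semi-continuous, and $K(0)=0$. By the Fenchel--Moreau theorem it suffices
to show that its conjugate
$$K^*(\phi)=\sup_{\bg\in L^1(\O;\R^d)}\int_\O\big(\bg\cdot\nabla\phi-\s^\#(x,\bg)\big)dx$$
equals $I(\phi)$. Clearly $K^*(\phi)\le I(\phi)$. Equality is attained
when $\bg(x)$ is the element of least norm of
$\partial\s(x,\nabla\phi(x))$. This field is measurable (see
\cite[Chapter 14]{RW}), and it is integrable because
$$|\bg(x)|\le\max_{|\xi|=1}\s(x,\nabla\phi(x)+\xi)
\le\Phi\big(L(1+\|\nabla\phi\|_{L^\infty})\big)+a(x).$$
This completes the proof.
\end{proof}

\begin{lemma}\label{lem_conjugate}
For every $w\in\Hs$
$$F^*(w):=\sup_{f\in\Hm}\{\<f,w\>-F(f)\}=K(w).$$
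\end{lemma}
\begin{proof}
Since $F\le I$ on $C_0^\infty(\O)$, Lemma \ref{lem_K} gives
$F^*(w)\ge K(w)$. Conversely, let $w=-\div\bg$ with $\bg\in Y$, let
$F(f)<\infty$, and let $\{\phi_n\}$ be a recovery sequence for $E(f)$.
As $\s\ge0=\s(\cdot,0)$, we have $I(T_k\phi_n)\le I(\phi_n)$. By
\eqref{eq_lip},
$$\int_\O T_kf\cdot w\,dx=\lim_{n\to\infty}\int_\O\nabla T_k\phi_n\cdot\bg\,dx
\le F(f)+J(\bg).$$
Lemma \ref{lem_pairing} turns this into $\<f,w\>-F(f)\le J(\bg)$. Hence
$F^*(w)\le K(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
By the definition of $\partial F$, $A_sw\in\partial F(f)$ if and only if
$F(f)+F^*(w)\le\<f,w\>$, and the opposite inequality always holds. By
Lemmas \ref{lem_K} and \ref{lem_conjugate} this means that $w=-\div\bg$
for some $\bg\in Y$ with $F(f)+J(\bg)=\<f,w\>$. Lemma \ref{lem_pairing}
now gives \eqref{eq_formula} and the statement about the limit.

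Extend $I|_{C_0^\infty(\O)}$ to $\Hm$ by the value $\infty$. By Lemmas
\ref{lem_K} and \ref{lem_conjugate} this convex functional has the same
conjugate as $F$. By Lemma \ref{lem_lsc} and the Fenchel--Moreau theorem
its lower semi-continuous envelope is $F$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pointwise}]
Let $E_\Phi(f)<\infty$, with a recovery sequence $\{\phi_n\}$. Since
$\Phi(t)\ge\Phi(1)t^p$ for $t\ge1$, we have $\phi_n\to f$ and
$T_k\phi_n\to T_kf$ weakly in $W_0^{1,p}(\O)$. In particular
$X_\Phi\subset W_0^{1,p}(\O)$. The integral of a density is weakly lower
semi-continuous on $W_0^{1,p}(\O)$, by convexity and Fatou's lemma. So
$\Phi(|\nabla f|)\in L^1(\O)$, and $|\bg||\nabla f|\in L^1(\O)$ for
$\bg\in Y$ by \eqref{eq_young}. For $0<\tau<1$ and $R>0$,
\eqref{eq_young} and $\Phi(\tau t)\le\tau^p\Phi(t)$ give
$$\int_{\{|\bg|>R\}}|\bg||\nabla\phi_n|dx\le
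L\tau^{p-1}\int_\O\Phi(|\nabla\phi_n|)dx+\frac L\tau\int_{\{|\bg|>R\}}a_\bg dx.$$
The left side therefore tends to $0$ as $R\to\infty$, uniformly in $n$.
Using the weak convergence on $\{|\bg|\le R\}$ and \eqref{eq_lip}, we
obtain
\begin{equation}\label{eq_truncated_parts}
-\int_\O T_kf\,\div\bg\,dx=\lim_{n\to\infty}\int_\O\nabla T_k\phi_n\cdot\bg\,dx
=\int_{\{|f|<k\}}\nabla f\cdot\bg\,dx.
\end{equation}
If also $f\in\Hm$, we let $k\to\infty$ and get \eqref{eq_parts} from
Lemma \ref{lem_pairing}. By homogeneity \eqref{eq_parts} holds for every
$f\in X_\Phi\cap\Hm$.

For such $f$, Lemmas \ref{lem_lsc} and \ref{lem_conjugate} and
\eqref{eq_parts} imply
$$F(f)=F^{**}(f)=\sup_{\bg\in Y}\left\{\int_\O\nabla f\cdot\bg\,dx-J(\bg)\right\}
\le\int_\O\s(x,\nabla f)dx.$$
The opposite inequality is the weak lower semi-continuity noted above.
For $\bg\in Y$ the equality $F(f)+J(\bg)=-\<f,\div\bg\>$ now reads
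$$\int_\O\big(\s(x,\nabla f)+\s^\#(x,\bg)-\nabla f\cdot\bg\big)dx=0.$$
The integrand is non-negative, and it vanishes exactly where
$\bg\in\partial\s(x,\nabla f)$. If $F(f)<\infty$, Theorem
\ref{thm_general} gives the claimed formula. If $F(f)=\infty$, no
$\bg\in Y$ satisfies the equality, and both sides of the formula are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crystal}]
The density $\s_p$ satisfies \eqref{eq_growth} with $\Phi(t)=\mu t^p/p$,
$L=2$ and a constant $a$. Its conjugate is a positive multiple of
$\max\{|\eta|-1,0\}^{p/(p-1)}$, so $J(\bg)<\infty$ if and only if
$\bg\in L^{p/(p-1)}(\O;\R^d)$. Theorem \ref{thm_pointwise} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_density}]
By the Hahn--Banach theorem a continuous linear functional on the
intersection has the form $f\mapsto\int_\O\nabla f\cdot\bg\,dx-\<f,w\>$,
with $w\in\Hs$ and $\bg\in L^{p'}(\O;\R^d)$, where $1/p+1/p'=1$. Suppose
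that it vanishes on $C_0^\infty(\O)$, so that $w=-\div\bg$. We may assume
$\|\bg\|_{L^{p'}}\le1$. Then $\bg\in Y$ for the density $|\xi|^p$. If
test functions $\phi_n$ converge to $f$ in $W_0^{1,p}(\O)$, then
$T_k\phi_n\to T_kf$ in $W_0^{1,p}(\O)$, so \eqref{eq_truncated_parts}
holds. By Lemma \ref{lem_pairing} the functional vanishes identically.
\end{proof}

\section{A counterexample with unbalanced growth}\label{sec_example}

In this section $s=1$. We construct a pair $h,\bb_0$ for which the
integration by parts in \eqref{eq_additional} fails. The use of a vector
field orthogonal to a gradient is modeled on Zhikov's examples of the
Lavrentiev phenomenon \cite{Z}. The idea of adjusting the critical
exponent through a Cantor set is taken from Balci, Diening and Surnachev
\cite{BDS}. Unlike in those examples, the function $h$ will be a limit of
test functions in energy. The obstruction comes from the $H^{-1}$ duality.

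\begin{lemma}\label{lem_example}
Let $1<p<q<\infty$ and $p<2d/(d+4)$. There are
$\bb_0\in L^{q/(q-1)}(\O;\R^d)$ and a sequence $h_n\in C_0^\infty(\O)$
with the following properties.
\begin{enumerate}[(i)]
\item $w:=-\div\bb_0\in H_0^1(\O)$.
\item $\bb_0\cdot\nabla h_n=0$ a.e. for every $n$.
\item $h:=\sum_nh_n$ converges in $W_0^{1,p}(\O)$.
\item $h\in H^{-1}(\O)$ and $\<h,w\>=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a real number $D\in(4,d)$, and then $\eps>0$, such that
\begin{equation}\label{eq_D}
p<\frac{2D}{D+4}<q,\qquad 7\eps<\frac Dp-\frac D2-2.
\end{equation}
Put $\o:=D/2+\eps$. Constants $C$ may now depend on all fixed choices,
but not on $n$.

Write $x=(z,y)\in\R^{d-1}\times\R$, and assume $0\in\O$ after a
translation. Let $\cK\subset\R^{d-1}$ be a product of $d-1$ copies of a
self-similar Cantor set of dimension $(d-D)/(d-1)$, so small that
$\Sigma:=\cK\times\{0\}\subset\O$. Its natural probability measure $\fn$
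gives mass at most $C\varrho^{d-D}$ to balls of radius $\varrho$. For
$\varrho\le1$ the $\varrho$-neighborhood of $\cK$ has measure at most
$C\varrho^{D-1}$. Let $r=r(z)$ be a regularized distance to $\cK$
\cite[Chapter VI, Theorem 2]{St}. It is smooth off $\cK$, comparable to
$\dist(z,\cK)$, and $|\partial^\alpha r|\le C_\alpha r^{1-|\alpha|}$. Set
$t:=-\log r$ and
$$\be(z):=\frac1{|S^{d-2}|}\int\frac{z-z'}{|z-z'|^{d-1}}\,d\fn(z').$$
Then $\div_z\be=\fn$ in $\cD'(\R^{d-1})$. Summation over dyadic annuli
around $z$ gives $|\partial^\alpha\be|\le C_\alpha r^{2-D-|\alpha|}$ off
$\cK$.

Fix $t_0$ so large that $\Gamma:=\{t\ge t_0,\ |y|\le2r\}$ has compact
closure in $\O$. We have
\begin{equation}\label{eq_volume}
|\Gamma\cap\{|t-n|\le2\}|\le Ce^{-Dn},\qquad\text{hence}\qquad
\int_\Gamma r^{-\tau}dx<\infty\quad(\forall\tau<D).
\end{equation}
We use the following smooth functions on $\R$.
\begin{itemize}
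\item $\kappa=0$ on $(-\infty,t_0]$ and $\kappa=1$ on $[t_0+1,\infty)$.
\item $\chi\in C_0^\infty((-2,2))$ and $\chi=1$ on $[-1,1]$.
\item $j$ is $2$-periodic, $j=0$ on $[-\frac14,\frac14]$ and $j=1$ on
$[\frac34,\frac54]$.
\item $\rho\in C_0^\infty((-\frac54,\frac54))$, $\rho=1$ on
$[-\frac34,\frac34]$ and $\sum_{n\in\Z}\rho(\cdot-2n)=1$.
\item $\varphi\in C_0^\infty((0,1))$ and $\int_\R\varphi=1$.
\end{itemize}

We first define the vector field. Let
\begin{align*}
\Psi&:=\kappa(t)\,r^\o y\,\chi(y/r),\\
\bv&:=\big((\partial_y\Psi)\be,\ -\be\cdot\nabla_z\Psi\big),\qquad
\bb_0:=\big(j(t)-1_{\{y<0\}}\big)\bv,
\end{align*}
all extended by zero outside $\Gamma$. Off $\Sigma$ the field $\bv$ is
smooth, $\div\bv=0$, $\bv\cdot\nabla\Psi=0$, and the last component of
$\bv$ vanishes on $\{y=0\}$. Therefore $-\div\bb_0=w$ in
$\cD'(\O\setminus\Sigma)$, where
$$w:=-j'(t)(\partial_y\Psi)\,\be\cdot\nabla_zt$$
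is smooth off $\Sigma$. On $\Gamma$ we have
$|\partial^\alpha\Psi|\le C_\alpha r^{\o+1-|\alpha|}$, so that
$$|\bb_0|\le Cr^{2-D/2+\eps},\qquad r^{-1}|w|+|\nabla w|\le Cr^{-D/2+\eps}.$$
By \eqref{eq_volume} and \eqref{eq_D},
$\bb_0\in L^{2D/(D-4)}\subset L^{q/(q-1)}$, $r^{-1}\bb_0\in L^1$ and
$r^{-1}w,\nabla w\in L^2$. The functions $1-\kappa(t-N)$ vanish near
$\Sigma$, tend to $1$ a.e. as $N\to\infty$, and have gradients bounded by
$Cr^{-1}1_{\{t\ge N+t_0\}}$. Multiplying $w$ and $\bb_0$ by them and
letting $N\to\infty$, we find that $w\in H_0^1(\O)$ and that
$-\div\bb_0=w$ in $\cD'(\O)$. This proves (i).

The functions $h_n$ are thin layers lying alternately above and below
$\{y=0\}$. With $\iota_n:=(-1)^{n+1}$ and $M_n:=e^{(\o+1+3\eps)n}$ set
$$h_n:=\iota_nM_n\,\rho(t-n)\,\varphi(\iota_nM_nr^\o y).$$
On $\supp h_n$ we have $|t-n|<5/4$ and $0<\iota_ny\le C_*r^{1+3\eps}$,
with $C_*$ independent of $n$. Fix an odd $n_0$ so large that
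$$\Gamma':=\{t\ge n_0-2,\ |y|\le C_*r^{1+3\eps}\}\subset\{t>t_0+1,\ |y|<r\},$$
and use only $n\ge n_0$. Then $h_n\in C_0^\infty(\O)$ is supported in
$\Gamma'$. On the open set on the right,
\begin{equation}\label{eq_inner}
\Psi=r^\o y,\qquad w=-r^\o j'(t)\,\be\cdot\nabla_zt,\qquad\partial_yw=0.
\end{equation}
Since $\bv\cdot\nabla\Psi=0$, the function $\bb_0\cdot\nabla h_n$
contains the factor $(j(t)-1_{\{y<0\}})\rho'(t-n)$. Consider a point of
$\supp h_n$ with $\rho'(t-n)\ne0$, so that $t$ is within $1/4$ of $n-1$
or $n+1$. If $n$ is odd, then $j(t)=0$ and $y>0$. If $n$ is even, then
$j(t)=1$ and $y<0$. In both cases the factor vanishes, which proves (ii).

On $\supp h_n$ we have
$|\nabla h_n|\le CM_n^2r^\o\le Ce^{(D/2+2+7\eps)n}$. By \eqref{eq_volume},
$$\|\nabla h_n\|_{L^p}\le Ce^{(D/2+2+7\eps-D/p)n}.$$
This is summable by \eqref{eq_D}, which proves (iii).

For (iv) we observe that
$$\int_\R h(z,y)dy=r^{-\o}R(t),\qquad R(t):=\sum_{n\ge n_0}\iota_n\rho(t-n).$$
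For $t\ge n_0+1$ the odd terms of $R$ add up to $1$ and the even terms to
$-1$, so $R(t)=0$. Hence
$$H(z,y):=1_{\{t>n_0+1\}}\int_{-\infty}^yh(z,y')dy'$$
vanishes outside $\Gamma'$, and $|H|\le Cr^{-\o}$. Consequently
$$\int_\O H^2dx\le C\sum_{n\ge n_0}e^{2\o n}e^{-(1+3\eps)n}e^{-(D-1)n}
=C\sum_{n\ge n_0}e^{-\eps n}<\infty.$$
We have $h=1_{\{t\le n_0+1\}}h+\partial_yH$ in $\cD'(\O)$, and the first
term is a bounded function. Thus $h\in H^{-1}(\O)$. By \eqref{eq_inner},
$\<\partial_yH,w\>=-\int_\O H\partial_yw\,dx=0$, and so
$$\<h,w\>=\int_{\{t\le n_0+1\}}hw\,dx=-\int_{\R^{d-1}}R(t)j'(t)\,\be\cdot\nabla_zt\,dz.$$
If $j'(t)\ne0$, then $t\in(n+\frac14,n+\frac34)$ for an integer $n$.
There $\rho(t-n)=\rho(t-n-1)=1$, and all other integer translates of
$\rho$ vanish. It follows that $Rj'=1_{(n_0-1,n_0)}j'$. Since
$j(n_0)-j(n_0-1)=1$, the function
$\Theta(z):=\int_{-\infty}^{t(z)}R(\tau)j'(\tau)d\tau$ extends to an
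element of $C_0^\infty(\R^{d-1})$ which equals $1$ near $\cK$. Therefore
$$\<h,w\>=-\int_{\R^{d-1}}\be\cdot\nabla\Theta\,dz=\int\Theta\,d\fn=1,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
If $p=q$, then \eqref{eq_pq} implies \eqref{eq_growth} with
$\Phi(t)=ct^p$, and Theorem \ref{thm_general} applies.

Let $p\ge2d/(d+4)$. As in \cite[Corollary 1.6]{K2}, the Sobolev embedding
gives $\tau\in(1,\infty)$ with $W_0^{1,p}(\O)\subset L^\tau(\O)$ and
$H_0^1(\O)\subset L^{\tau/(\tau-1)}(\O)$. If $F(f)<\infty$, then
$f\in W_0^{1,p}(\O)$. So $fw\in L^1(\O)$ and $\<f,w\>=\int_\O fw\,dx$ for
all $w\in H_0^1(\O)$, and \eqref{eq_pairing} holds for $f$ by dominated
convergence. Apart from \eqref{eq_pairing}, the proofs of Lemma
\ref{lem_K}, Lemma \ref{lem_conjugate} and \eqref{eq_formula} use only
the upper bound in \eqref{eq_growth}, which holds with $\Phi(t)=Ct^q$.
Hence (ii) implies (i).

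Suppose that (ii) fails, and take $\bb_0,h_n,h$ from Lemma
\ref{lem_example}. Choose $\lambda>\int_\O\s_p(\nabla h)dx$ and set
$$\bb:=\lambda\bb_0,\qquad\s(x,\xi):=\s_p(\xi)+|\bb(x)\cdot\xi|.$$
By Young's inequality $\s$ satisfies \eqref{eq_pq}. Since
$\bb(x)\cdot\xi\le\s(x,\xi)$ for all $\xi$, we have
$\bb(x)\in\partial\s(x,0)$ and $J(\bb)=0$. So $\bb\in Y$, and
$-A_1\div\bb$ belongs to the right side of \eqref{eq_formula} at $f=0$.
On the other hand, the partial sums of $\sum_nh_n$ are admissible in the
definition of $E(h)$, and Lemma \ref{lem_example} gives
$$F(h)-F(0)\le\int_\O\s_p(\nabla h)dx<\lambda=\<-A_1\div\bb,h\>_{H^{-1}(\O)}.$$
Therefore $-A_1\div\bb\notin\partial F(0)$, and (i) fails.
\end{proof}

\end{document}
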